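\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\G}{\mathcal G}
\newcommand{\eq}{\mathrm{eq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Logarithmic convexity approach in instability of standing waves for the NLS equation on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Angulo Pava and Goloshchapova that the $N$-bump standing wave of the nonlinear Schr\"odinger equation with a repulsive $\delta$-interaction on a star graph is orbitally unstable. The proof consists of one explicit test function and two scalar differential inequalities along the nonlinear flow. It needs no Morse index, slope condition, unstable eigenvalue or abstract instability theorem, and it covers every power $p>1$ and every admissible frequency. The same tools give their stability and instability theorem for the $\delta'$-interaction, for any number of edges.
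\end{abstract}

\section{Introduction}

Nonlinear waves that meet a defect or a junction, for instance in optical fibers or in Bose--Einstein condensates, are commonly modelled by the nonlinear Schr\"odinger (NLS) equation on a metric graph (see the survey \cite{KNP}). The basic example is the star graph $\G$, made of $N\ge2$ half-lines with a common origin. The equation is
\begin{equation}\label{NLS0}
i\partial_t\bb U+\partial_x^2\bb U+|\bb U|^{p-1}\bb U=0,\qquad x>0,
\end{equation}
where $\bb U=(u_j)_{j=1}^N$, $p>1$, and the power is taken edge by edge. The edges are coupled by a $\delta$-interaction,
\begin{equation}\label{delta}
u_1(0)=\dots=u_N(0),\qquad \sum_{j}u_j'(0)=\alpha u_1(0),
\end{equation}
or by a $\delta'$-interaction,
\begin{equation}\label{delta'}
u_1'(0)=\dots=u_N'(0),\qquad \sum_{j}u_j(0)=\lambda u_1'(0).
\end{equation}
Each model has a standing wave $e^{i\omega t}\bb\Phi$ with the same positive profile on all edges, given by \eqref{profile} below. We denote the two profiles by $\bb\Phi_{\alpha,\delta}$ and $\bb\Phi_{\lambda,\delta'}$.

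Adami, Cacciapuoti, Finco and Noja \cite{ACFN14,ACFN16} classified the standing waves of the NLS-$\delta$ equation and studied the stability of $\bb\Phi_{\alpha,\delta}$ for $\alpha<0$. For $\alpha>0$ this profile has a bump on every edge. Angulo Pava and Goloshchapova \cite[Theorem 1.1]{AG} proved that it is then unstable if $1<p\le3$, and also if $3<p<5$ and $\omega$ exceeds a threshold $\omega_2$. Our main purpose is to give an elementary proof of the following statement, which contains both cases.

\begin{theorem}\label{main}
Let $\alpha>0$, $p>1$ and $\omega>\frac{\alpha^2}{N^2}$. Then $e^{i\omega t}\bb\Phi_{\alpha,\delta}$ is orbitally unstable in $\mathcal E(\G)$.
\end{theorem}

This range of parameters already appears in the work of Kairzhan \cite{Kai}, so our contribution is the proof. The method also applies to the NLS-$\delta'$ equation.

\begin{theorem}\label{main'}
Let $\lambda<0$, $p>1$, $\omega>\frac{N^2}{\lambda^2}$, and put $\omega_c=\frac{N^2}{\lambda^2}\frac{p+1}{p-1}$.
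\begin{itemize}
\item[$(i)$] The wave $e^{i\omega t}\bb\Phi_{\lambda,\delta'}$ is orbitally stable in $H^1(\G)$ if $\omega<\omega_c$, and orbitally unstable in $H^1(\G)$ if $\omega>\omega_c$.
\item[$(ii)$] There is $\omega^*\in(\omega_c,\infty]$, finite exactly when $p>5$, such that the wave is orbitally stable in $H^1_{\eq}(\G)$ if $\omega<\omega^*$, and orbitally unstable there if $\omega>\omega^*$.
\end{itemize}
\end{theorem}

Theorem \ref{main'} contains \cite[Theorem 1.2]{AG} and drops the assumption made there that $N$ is even. It also gives the inequality $\omega^*>\omega_c$, which is conjectured in \cite{AG}. The case $N=2$ goes back to Adami and Noja \cite{AN}, and further results on this model can be found in \cite{Gol}. We do not discuss the logarithmic nonlinearity, which \cite{AG} also treats.

Our approach is as follows. Let $\bb A+i\bb B$ be the part of the solution transverse to the wave. To first order, $\bb A_t=\bb L_2\bb B$ and $\bb B_t=-\bb L_1\bb A$, where $\bb L_2$ is positive on transverse functions. For solutions of this linear system with negative energy, $I=(\bb L_2^{-1}\bb A,\bb A)$ is a logarithmically convex function of time. This is a classical device for linear problems in plasma physics and elasticity (see Laval, Mercier and Pellat \cite{LMP}, and Knops and Payne \cite{KP}). We apply it directly to the nonlinear flow. The conservation laws make $I$ comparable to the squared $H^1$-distance from the orbit. The defect of convexity is then bounded by a positive power of $I$, whose time integral stays small while $I$ grows exponentially. To our knowledge this argument has not been used for standing waves before.

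Section 2 describes the models and recalls the earlier proofs. Theorem \ref{main} is proved in Subsections \ref{s:crit} and \ref{s:delta}, and Theorem \ref{main'} in Subsection \ref{s:delta'}.

\smallskip
\noindent\textbf{Notation.}
We write $L^2(\G)=\bigoplus_{j=1}^NL^2(\mathbb R_+)$, $H^1(\G)=\bigoplus_{j=1}^NH^1(\mathbb R_+)$, and
\begin{align*}
\mathcal E(\G)&=\{\bb V\in H^1(\G):v_1(0)=\dots=v_N(0)\},\\
H^1_{\eq}(\G)&=\{\bb V\in H^1(\G):v_1=\dots=v_N\}.
\end{align*}
Integrals without limits are over $\mathbb R_+$. The space $L^2(\G)$ has the norm $\|\cdot\|$ and the real scalar product $(\bb U,\bb V)=\re\sum_j\int u_j\bar v_j$. The energy space $X$, defined below, has the $H^1$-norm $\|\cdot\|_X$. The pairing $\langle\cdot,\cdot\rangle$ of $X'$ with $X$ extends $(\cdot,\cdot)$. Finally, $f(z)=|z|^{p-1}z$ and $\sigma=\min\{1,p-1\}$.

\section{Preliminaries}

\subsection{The two models on a star graph}

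We treat the models together, with the following notation.
\[
\begin{array}{llll}
\delta,\ \alpha>0:& X=\mathcal E(\G),&\Gamma(\bb V)=\alpha|v_1(0)|^2,&c=\alpha/N;\\[3pt]
\delta',\ \lambda<0:& X=H^1(\G),&\Gamma(\bb V)=\lambda^{-1}\big|\sum_jv_j(0)\big|^2,&c=N/\lambda.
\end{array}
\]
Let $\bb H$ be the self-adjoint operator associated with the form $\|\bb V'\|^2+\Gamma(\bb V)$ on $X$. It acts as $-\partial_x^2$ with the conditions \eqref{delta} or \eqref{delta'}, and it extends to a bounded map $X\to X'$. Equation \eqref{NLS0} reads $i\bb U_t=\bb H\bb U-f(\bb U)$. The action and its derivative are
\[
S(\bb V)=\tfrac12\langle(\bb H+\omega)\bb V,\bb V\rangle-\tfrac1{p+1}\sum_j\int|v_j|^{p+1},\qquad
S'(\bb V)=(\bb H+\omega)\bb V-f(\bb V).
\]

We use the standard local theory. Each $\bb U_0\in X$ gives a unique maximal solution, which is continuous in $X$ and $C^1$ in $X'$. It conserves $\|\bb U\|$ and $S(\bb U)$, and it is global if it stays bounded in $X$.

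\begin{remark}
For the $\delta$-interaction see \cite[Propositions 2.1 and 2.2]{ACFN14}. The usual argument (cf.\ \cite{Caz}) covers both models. The map $f$ preserves boundedness in $X$ and is $L^2$-Lipschitz on bounded subsets of $X$. Hence Duhamel's map is a contraction on a ball of $L^\infty_tX$ with the metric of $L^\infty_tL^2$, for a time depending only on $\|\bb U_0\|_X$. The function $e^{it\bb H}\bb U(t)$ is Lipschitz in $X$, with derivative $ie^{it\bb H}f(\bb U)$. This gives the regularity, and it shows that $\frac12\langle\bb H\bb U,\bb U\rangle$ has derivative $\langle\bb H\bb U,if(\bb U)\rangle=\langle\bb U_t,f(\bb U)\rangle$. The latter is also the derivative of $\frac1{p+1}\sum_j\int|u_j|^{p+1}$. Since $\langle\bb U_t,\bb U\rangle=0$, both conservation laws follow.
\end{remark}

For $\omega>c^2$ the profile in Theorems \ref{main} and \ref{main'} is $\bb\Phi=(\varphi,\dots,\varphi)$, where
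\begin{equation}\label{profile}
\varphi(x)=\Big[\frac{(p+1)\omega}2\sech^2\Big(\frac{(p-1)\sqrt\omega}2\,x-\tanh^{-1}\frac c{\sqrt\omega}\Big)\Big]^{\frac1{p-1}}.
\end{equation}
It satisfies
\begin{equation}\label{ode}
\varphi''=\omega\varphi-\varphi^p,\qquad\varphi'(0)=c\,\varphi(0),\qquad|\varphi'|\le\sqrt\omega\,\varphi,
\end{equation}
and so $S'(\bb\Phi)=0$. Put $d(\bb U)=\inf_{\theta\in\mathbb R}\|\bb U-e^{i\theta}\bb\Phi\|_X$.

\begin{definition}
Let $X_0$ be $X$ or $H^1_{\eq}(\G)$. The wave $e^{i\omega t}\bb\Phi$ is \emph{orbitally stable} in $X_0$ if, for each $\varepsilon>0$, all solutions with data in $X_0$ close enough to $\bb\Phi$ are global and satisfy $\sup_td(\bb U(t))<\varepsilon$. If this fails, the wave is \emph{orbitally unstable} in $X_0$.
\end{definition}

The linearization at $\bb\Phi$ involves the operators
\[
\bb L_1=\bb H+\omega-p\varphi^{p-1},\qquad\bb L_2=\bb H+\omega-\varphi^{p-1}.
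\]
For real $\bb V,\bb W\in X$ we write $q_k(\bb V,\bb W)=\langle\bb L_k\bb V,\bb W\rangle$ and $q_k(\bb V)=q_k(\bb V,\bb V)$. We also set
\[
Y=\{\bb V\in X:\ \bb V\text{ is real and }(\bb V,\bb\Phi)=0\}.
\]

\subsection{Review of the earlier proofs}

The proof in \cite{AG} finds the Morse index of $\bb L_1$ at $\alpha=0$ by extension theory. It follows the zero eigenvalue for small $\alpha$ by analytic perturbation theory, in a partially symmetric subspace, and reaches the remaining $\alpha>0$ by continuation of Riesz projections. It then determines the sign of $\partial_\omega\|\bb\Phi\|^2$ and applies an abstract theorem of Ohta \cite{Oh}, which builds on \cite{GSS}. That theorem needs a negative direction of the constrained Hessian and also coercivity on a complement of this direction. The index count and the restrictions on $p$ and $\omega$ come from the second requirement.

Kairzhan \cite{Kai} computes the Morse and degeneracy indices by a Sturm theory for star graphs, and then invokes the linearized instability theorem of Grillakis \cite{Gr}. Passing from an unstable eigenvalue to orbital instability is a separate step. It is usually based on smoothness of the flow map \cite{HPW}, or on a spectral mapping theorem and bounds for the linearized group, as in the work of Georgiev and Ohta \cite{GeO} on $\mathbb R^n$. For $p\ge5$, Goloshchapova and Ohta \cite{GoO} prove instability by blow-up.

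The condition that $q_1$ takes a negative value on $Y$ is the familiar criterion for \emph{linear} instability \cite{VK,Gr}. We show below, without using any of these results, that it gives orbital instability directly.

\section{Stability theory for the NLS-$\delta$ and NLS-$\delta'$ equations}

\subsection{A criterion for orbital instability}\label{s:crit}

We start with two routine lemmas. The first uses Jacobi's factorization, as do \cite{ACFN14,AG}. Suppose that $g$ has no zeros on $[0,\infty)$ and that $g'/g$ and $g''/g$ are bounded. Integration by parts gives, for real $v\in H^1(\mathbb R_+)$,
\begin{equation}\label{jacobi}
\int\Big(v'^2+\frac{g''}gv^2\Big)=\int\Big(v'-\frac{g'}gv\Big)^2-\frac{g'(0)}{g(0)}v(0)^2.
\end{equation}

\begin{lemma}\label{pos}
$(i)$ If $q_k(\bb V)>0$ for all nonzero $\bb V$ in a closed subspace of $Y$, then $\|\bb V\|_X^2\le Cq_k(\bb V)$ on that subspace.

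$(ii)$ $\|\bb V\|_X^2\le Cq_2(\bb V)$ on $Y$.
\end{lemma}

\begin{proof}[\bf Proof]
$(i)$ Write $q_k(\bb V)=\|\bb V'\|^2+\omega\|\bb V\|^2+P(\bb V)$. The form $P$ is weakly sequentially continuous, because $\varphi$ vanishes at infinity. If the claim fails, the subspace contains a sequence with $\|\bb V_n'\|^2+\omega\|\bb V_n\|^2=1$, $q_k(\bb V_n)\to0$ and $\bb V_n\rightharpoonup\bb V$. Then $P(\bb V)=-1$. Hence $\bb V\ne0$ and $q_k(\bb V)\le0$, a contradiction.

$(ii)$ By \eqref{jacobi} with $g=\varphi$,
\[
q_2(\bb V)=\sum_j\int\Big(v_j'-\frac{\varphi'}\varphi v_j\Big)^2+\Big[\Gamma(\bb V)-c\sum_jv_j(0)^2\Big].
\]
The bracket is $0$ in the $\delta$ case and $|\lambda|^{-1}\sum_{i<j}(v_i(0)-v_j(0))^2$ in the $\delta'$ case. In both cases $q_2\ge0$, with equality only for multiples of $\bb\Phi$. Now apply $(i)$.
\end{proof}

Every $\bb U\in X$ can be written as
\begin{equation}\label{coord}
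\bb U=e^{i\theta}(r\bb\Phi+\bb A+i\bb B),\qquad r\ge0,\quad\bb A,\bb B\in Y,
\end{equation}
by setting $re^{i\theta}=\|\bb\Phi\|^{-2}\sum_j\int u_j\varphi$. Put
\[
w=\|\bb A+i\bb B\|_X,\qquad m=\big|\|\bb U\|^2-\|\bb\Phi\|^2\big|.
\]
Thus $w$ is the $X$-norm of the $L^2$-orthogonal projection of $\bb U$ onto $(\mathbb C\bb\Phi)^\perp$. This projection is bounded on $X$, and $\|\bb U\|^2=r^2\|\bb\Phi\|^2+\|\bb A+i\bb B\|^2$. Therefore
\begin{equation}\label{dist}
w\le Cd(\bb U),\qquad|r-1|\le|r^2-1|\le C(m+w^2).
\end{equation}

\begin{lemma}\label{taylor}
For $m,w\le1$,
\begin{gather}
S'(r\bb\Phi+\bb A+i\bb B)=\bb L_1\bb A+i\bb L_2\bb B+\bb R,\qquad\|\bb R\|\le C(m+w^{1+\sigma}),\label{T1}\\
2\big(S(\bb U)-S(\bb\Phi)\big)=q_1(\bb A)+q_2(\bb B)+O(m+w^{2+\sigma}).\label{T2}
\end{gather}
\end{lemma}

\begin{proof}[\bf Proof]
The real derivative of $f$ is $\sigma$-H\"older on bounded subsets of $\mathbb C$, and $X\subset L^\infty$. So, for $\bb V$ in a bounded subset of $X$,
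\[
\|S'(\bb\Phi+\bb V)-\bb L_1\re\bb V-i\bb L_2\im\bb V\|\le C\|\bb V\|_X^{1+\sigma}.
\]
Integrating along the segment from $\bb\Phi$ to $\bb\Phi+\bb V$, we get
\[
2\big(S(\bb\Phi+\bb V)-S(\bb\Phi)\big)=q_1(\re\bb V)+q_2(\im\bb V)+O(\|\bb V\|_X^{2+\sigma}).
\]
Take $\bb V=(r-1)\bb\Phi+\bb A+i\bb B$. Since $\bb L_1\bb\Phi=-(p-1)f(\bb\Phi)\in L^2(\G)$, the term $(r-1)\bb\Phi$ contributes $O(|r-1|)$ to $\|\bb R\|$ and $O(|r-1|w+|r-1|^2)$ to \eqref{T2}. It remains to use \eqref{dist}.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{crit}
If $q_1(\bb A_0)<0$ for some $\bb A_0\in Y$, then $e^{i\omega t}\bb\Phi$ is orbitally unstable in $X$. If moreover $\bb A_0\in H^1_{\eq}(\G)$, it is orbitally unstable in $H^1_{\eq}(\G)$.
\end{proposition}

\begin{proof}[\bf Proof]
Fix $\kappa>0$ with $q_1(\bb A_0)+\kappa^2q_2(\bb A_0)<0$. For small $\eta>0$ consider the solution with
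\[
\bb U(0)=r_0\bb\Phi+\eta(1+i\kappa)\bb A_0,
\]
where $r_0>0$ is chosen so that $m=0$. These data tend to $\bb\Phi$ as $\eta\to0$, and they lie in $H^1_{\eq}(\G)$ if $\bb A_0$ does. By \eqref{T2}, $S(\bb U(0))<S(\bb\Phi)$ for small $\eta$.

Suppose that the wave is stable. Given a small $\varepsilon>0$, we can then choose $\eta$ so that the solution is global and $w(t)\le\varepsilon$ for all $t\ge0$. The constants below do not depend on $\varepsilon$, $\eta$ or $t$. By the conservation laws, $m=0$ and $S(\bb U)<S(\bb\Phi)$ at all times. Hence $w>0$, and \eqref{T2} gives
\begin{equation}\label{energy}
q_1(\bb A)+q_2(\bb B)\le Cw^{2+\sigma}.
\end{equation}

\emph{Step 1: the equations for $\bb A$ and $\bb B$.}
By \eqref{dist}, $r\ge\frac12$. So $r$ is $C^1$ in $t$, $\theta$ can be chosen $C^1$, and $\bb A,\bb B$ are continuous in $X$ and $C^1$ in $X'$. Put $\gamma=\dot\theta-\omega$. Inserting \eqref{coord} and \eqref{T1} into $\bb U_t=-iS'(\bb U)+i\omega\bb U$, we find
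\[
\dot r\bb\Phi+\bb A_t=\bb L_2\bb B+\gamma\bb B+\im\bb R,\qquad
\bb B_t=-\bb L_1\bb A-\gamma(r\bb\Phi+\bb A)-\re\bb R.
\]
Pairing the second equation with $\bb\Phi$ gives $\gamma=O(w)$. Therefore, for all $\bb V\in Y$,
\begin{equation}\label{system}
\begin{aligned}
\langle\bb A_t,\bb V\rangle&=q_2(\bb B,\bb V)+O(w^{1+\sigma}\|\bb V\|),\\
\langle\bb B_t,\bb V\rangle&=-q_1(\bb A,\bb V)+O(w^{1+\sigma}\|\bb V\|).
\end{aligned}
\end{equation}

\emph{Step 2: a weak norm controls $w$.}
By Lemma \ref{pos} and the Riesz theorem, the relation
\[
q_2(\Lambda\bb W,\bb V)=(\bb W,\bb V),\qquad\bb V,\bb W\in Y,
\]
defines a bounded operator $\Lambda:Y\to Y$, which is symmetric and positive for $(\cdot,\cdot)$. Set
\[
I=(\Lambda\bb A,\bb A)=q_2(\Lambda\bb A),\qquad J=(\bb A,\bb B).
\]
The Cauchy--Schwarz inequality for $q_2$ says that
\begin{equation}\label{CS}
(\bb A,\bb V)^2\le I\,q_2(\bb V),\qquad\bb V\in Y.
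\end{equation}
With $\bb V=\bb A$ this gives $\|\bb A\|^2\le CI^{1/2}w$. Also $q_2(\bb A)\le q_1(\bb A)+C\|\bb A\|^2$. So Lemma \ref{pos} and \eqref{energy} yield
\[
w^2\le C\big(q_2(\bb A)+q_2(\bb B)\big)\le Cw^{2+\sigma}+CI^{1/2}w.
\]
For small $\varepsilon$ the term $Cw^{2+\sigma}$ can be absorbed on the left. As $I$ and $|J|$ are at most $Cw^2$, we obtain
\begin{equation}\label{equiv}
C^{-1}w^2\le I\le Cw^2,\qquad|J|\le CI.
\end{equation}

\emph{Step 3: convexity.}
Put $K=J/I$ and $\rho=I^{\sigma/2}$. By \eqref{equiv}, $|K|\le C$, $0<\rho\le C\varepsilon^\sigma$ and $w^{2+\sigma}\le C\rho I$. Taking difference quotients shows that $I$ and $J$ are $C^1$, with
\[
\dot I=2\langle\bb A_t,\Lambda\bb A\rangle,\qquad\dot J=\langle\bb A_t,\bb B\rangle+\langle\bb B_t,\bb A\rangle.
\]
We use \eqref{system}, then \eqref{energy}, then \eqref{CS} with $\bb V=\bb B$:
\begin{align*}
\dot I&=2J+O(\rho I),\\
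\dot J&=q_2(\bb B)-q_1(\bb A)+O(\rho I)\ \ge\ 2q_2(\bb B)-C\rho I\ \ge\ 2J^2/I-C\rho I.
\end{align*}
In $\dot K=\dot J/I-K\dot I/I$ the two terms $2K^2$ cancel. Thus, for some constant $C_0$,
\begin{equation}\label{ineq}
\dot K\ge-C_0\rho,\qquad\dot\rho\ge(\sigma K-C_0\rho)\rho.
\end{equation}

\emph{Step 4: exponential growth.}
The number $K_0=K(0)=\kappa\|\bb A_0\|^2/(\Lambda\bb A_0,\bb A_0)$ is positive and does not depend on $\eta$. Let $\mu=\sigma K_0/4$, and take $\varepsilon$ so small that $C_0\rho\le\mu\min\{1,K_0/4\}$ for all $t\ge0$. If $K\ge K_0/2$ on $[0,T]$, then \eqref{ineq} gives $\dot\rho\ge\mu\rho$ there, and so
\[
K(T)\ge K_0-C_0\int_0^T\rho\,dt\ge K_0-\frac{C_0\rho(T)}\mu\ge\frac34K_0.
\]
Hence $K$ never reaches $K_0/2$, and $\rho(t)\ge\rho(0)e^{\mu t}$ for all $t\ge0$. This contradicts $0<\rho\le C\varepsilon^\sigma$.
\end{proof}

\subsection{The NLS-$\delta$ equation}\label{s:delta}

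\begin{proof}[\bf Proof of Theorem \ref{main}]
Here $c=\alpha/N>0$. Let
\[
u=\varphi'-c\varphi,\qquad\bb A_0=(u,-u,0,\dots,0).
\]
By \eqref{ode}, $u(0)=0$, so $\bb A_0\in\mathcal E(\G)$. Clearly $(\bb A_0,\bb\Phi)=0$. For $\ell=-\partial_x^2+\omega-p\varphi^{p-1}$, equation \eqref{ode} gives $\ell\varphi'=0$ and $\ell\varphi=-(p-1)\varphi^p$. Hence $\ell u=c(p-1)\varphi^p$, and
\[
q_1(\bb A_0)=2\int u\,\ell u=-2c(p-1)\Big[\frac{\varphi(0)^{p+1}}{p+1}+c\int\varphi^{p+1}\Big]<0.
\]
Proposition \ref{crit} completes the proof.
\end{proof}

\subsection{The NLS-$\delta'$ equation}\label{s:delta'}

Now $c=N/\lambda<0$ and $\omega_c=c^2\frac{p+1}{p-1}$. For the stability assertions we use the classical argument of Weinstein \cite{We} and of Grillakis, Shatah and Strauss \cite{GSS}, which is short in the coordinates \eqref{coord}.

\begin{proposition}\label{stab}
Let $X_0$ be $X$ or $H^1_{\eq}(\G)$. If $q_1(\bb A)>0$ for all nonzero $\bb A\in Y\cap X_0$, then $e^{i\omega t}\bb\Phi$ is orbitally stable in $X_0$.
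\end{proposition}

\begin{proof}[\bf Proof]
The flow preserves $X_0$, by uniqueness and the symmetry of the edges. By Lemma \ref{pos} and \eqref{T2}, there is $w_0\in(0,1]$ such that
\[
w^2\le C\big(|S(\bb U)-S(\bb\Phi)|+m\big)\qquad\text{if }\bb U\in X_0,\ m\le1,\ w\le w_0.
\]
The right side is conserved and tends to $0$ as $\bb U(0)\to\bb\Phi$. For data close to $\bb\Phi$, the continuous function $w(t)$ therefore never reaches $w_0$, and it stays uniformly small. By \eqref{coord} and \eqref{dist}, so does $d(\bb U(t))\le C(m+w(t))$. In particular the solution is global.
\end{proof}

The next computation is of the same kind as those in \cite{ACFN14,AN,AG}. Positivity of the slope below $\omega_c$ was shown for $N=2$ in \cite[Proposition 6.5]{AN}.

\begin{lemma}\label{slope}
Let $M(\omega)=\|\bb\Phi\|^2$. There is $\omega^*\in(\omega_c,\infty]$, finite exactly when $p>5$, such that $M'(\omega)>0$ for $\omega<\omega^*$ and $M'(\omega)<0$ for $\omega>\omega^*$.
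\end{lemma}

\begin{proof}[\bf Proof]
Put $\xi=|c|/\sqrt\omega\in(0,1)$, $\beta=\frac{p-5}{p-1}$ and $\nu=\frac{p-3}{p-1}<1$. Let $s$ be the hyperbolic tangent of the argument in \eqref{profile}. In this variable, $M=C\xi^\beta\int_\xi^1(1-s^2)^{-\nu}ds$, where $C>0$ does not depend on $\omega$. So $M'(\omega)$ has the sign of
\[
h(\xi)=\xi(1-\xi^2)^{-\nu}-\beta\int_\xi^1(1-s^2)^{-\nu}ds.
\]
If $p\le5$, then $h>0$, and we take $\omega^*=\infty$. If $p>5$, then $h$ is strictly increasing and $h(0)<0$. Inserting the factor $s/\xi\ge1$ in the integral gives
\[
\xi(1-\xi^2)^\nu h(\xi)\ge\xi^2-\tfrac{p-5}4(1-\xi^2).
\]
At $\omega=\omega_c$ we have $\xi^2=\frac{p-1}{p+1}$, and the right side equals $\frac{p+3}{2(p+1)}>0$. Thus $h$ has exactly one zero, and it corresponds to a frequency $\omega^*>\omega_c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main'}]
From \eqref{profile} and \eqref{ode} we have $\varphi'/\varphi\le c<0$ and $\varphi''(0)=\frac{p-1}2(\omega_c-\omega)\varphi(0)$. So \eqref{jacobi} applies with $g=\varphi'$ and gives
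\begin{equation}\label{q1}
q_1(\bb V)=\sum_j\int\Big(v_j'-\frac{\varphi''}{\varphi'}v_j\Big)^2+\frac{(p-1)(\omega_c-\omega)}{2|c|}\sum_jv_j(0)^2+\frac1\lambda\Big(\sum_jv_j(0)\Big)^2.
\end{equation}
Let $\bb\Psi=\partial_\omega\bb\Phi\in H^1_{\eq}(\G)$. Differentiating $S'(\bb\Phi)=0$ in $\omega$, we obtain
\begin{equation}\label{Psi}
\bb L_1\bb\Psi=-\bb\Phi,\qquad q_1(\bb\Psi)=-(\bb\Psi,\bb\Phi)=-\tfrac12M'(\omega).
\end{equation}

\emph{Instability.}
If $\omega>\omega_c$, take $\bb A_0=(\varphi',-\varphi',0,\dots,0)\in Y$ (a similar vector is used in \cite{AG} for even $N$). Only the middle term of \eqref{q1} survives, and it is negative. If $\omega>\omega^*$, take $\bb A_0=\bb\Psi-s\bb\Phi$ with $s=M'/(2M)$. Then $\bb A_0\in Y\cap H^1_{\eq}(\G)$, and by \eqref{Psi},
\[
q_1(\bb A_0)=\tfrac12M'-s^2(p-1)N\int\varphi^{p+1}<0.
\]
Proposition \ref{crit} gives both instability assertions.

\emph{Stability.}
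Let either $\omega<\omega_c$ and $X_0=H^1(\G)$, or $\omega<\omega^*$ and $X_0=H^1_{\eq}(\G)$. In both cases $M'>0$, by Lemma \ref{slope}. Let $Z$ be the space of real $\bb V\in X_0$ with $\sum_jv_j(0)=0$. In the second case this condition forces all $v_j(0)$ to vanish. So in both cases \eqref{q1} shows that $q_1\ge0$ on $Z$. Equality requires each $v_j$ to be a multiple of $\varphi'$ that vanishes at $0$, and hence $\bb V=0$.

By \eqref{Psi}, $q_1(\bb\Psi)<0$ and $(\bb\Psi,\bb\Phi)>0$, so $\bb\Psi$ lies in neither $Z$ nor $Y$. Given a nonzero $\bb A\in Y\cap X_0$, we can therefore find $s\in\mathbb R$ with $\bb A-s\bb\Psi\in Z\setminus\{0\}$. Since $q_1(\bb\Psi,\bb A)=-(\bb\Phi,\bb A)=0$,
\[
0<q_1(\bb A-s\bb\Psi)=q_1(\bb A)+s^2q_1(\bb\Psi)\le q_1(\bb A).
\]
Proposition \ref{stab} gives both stability assertions.
\end{proof}

\end{document}
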